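\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pp}{\mathfrak{p}}
\begin{document}
\title{Meromorphic Solutions of the Landau-Ginzburg Equation in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real Landau-Ginzburg equation in two space dimensions is known to fail the Painlev\'e test. It nevertheless has Laurent series solutions containing an arbitrary function of two variables, so the test does not tell us how many solutions are meromorphic. We prove that, for all values of the parameters, the solutions which are meromorphic in the space variables during an arbitrarily short time lie in an algebraic family of finite dimension. In particular, they all satisfy one and the same autonomous algebraic ordinary differential equation. No symmetry, ansatz or growth condition is assumed. The corresponding statement in three space dimensions is false.
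\end{abstract}

The order parameter $\phi$ of a binary fluid near its critical temperature $T_c$ is modelled by the Landau-Ginzburg equation, which Stubbs \cite{stubbs} writes as
$$
\phi_t=-K\nabla^2\phi+a(T-T_c)\phi+b\phi^3,\qquad Kb\ne0 .
$$
We put $\phi=\sqrt{2K/b}\,u$ and $\lambda=-a(T-T_c)/K$, take $-Kt$ as the new time, and replace the complexified space variables by $z=(x+iy)/2$ and $\zeta=(x-iy)/2$. The equation becomes
\begin{equation}\label{lg}
u_t=u_{z\zeta}+\lambda u-2u^3 .
\end{equation}
By a {\em meromorphic solution} we mean one that is meromorphic on $\C^2\times\mathbb D$, where $\mathbb D$ is a disc in the $t$-plane. The disc may depend on the solution and may be arbitrarily small.

It is shown in \cite{stubbs} that (\ref{lg}) fails both the test by symmetry reduction \cite{ars} and the direct test by Laurent series \cite{wtc}, whatever the parameters. This leaves open how many solutions are meromorphic. For soliton equations such as the Korteweg-de Vries equation, Domrin \cite{domrin} proved that every local holomorphic solution extends meromorphically to all values of the space variable. For nonintegrable equations, the constraint on the singular manifold has been studied in \cite{ct,sak}, and particular meromorphic solutions have been found from Painlev\'e expansions \cite{ct} and from nonclassical symmetries \cite{cm}. The strongest exhaustive results that we know concern reductions to ODEs. Eremenko's method \cite{er} applies when there are finitely many Laurent series, and it has led to the determination of all meromorphic travelling waves of the complex Ginzburg-Landau equations \cite{cmnw}. It does not apply to (\ref{lg}), whose Laurent series contain an arbitrary function of two variables. We shall prove the following result for the full PDE.

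\medskip\noindent
{\bf Theorem.} {\em There is an integer $N$ with the following property. For every $\lambda\in\C$ and any polynomials $P_0,\dots,P_N$ in $u$ and its derivatives, with constant coefficients, there is a nonzero complex polynomial $H$ such that
$$
H(P_0[u],\dots,P_N[u])=0
$$
for every meromorphic solution of (\ref{lg}). Equivalently, for every $k$, the $k$-jets of all meromorphic solutions at all their regular points lie in an algebraic set of dimension at most $N$.}
\medskip

The proof compares the number of independent derivatives of a solution with the number of independent data at its poles. In an infinite-dimensional family the first number grows faster, so that some differential polynomial vanishes at the poles, and Liouville's theorem then gives a contradiction. Cancelling the poles of a differential polynomial is the idea of the subequation method for ODEs \cite{mc}, and finding an auxiliary polynomial by counting is familiar from transcendence theory. We use the Ritt-Raudenbush theorem \cite{kolchin}: a radical differential ideal of a finitely generated differential $\C$-algebra is the intersection of finitely many minimal primes. We also use the fact that, in characteristic zero, a derivation which preserves an ideal preserves its minimal primes.

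We begin with the direct method. At a generic point of a polar hypersurface $\Phi=0$, the most singular terms of (\ref{lg}) show that the pole is simple and that $(\Phi u)^2=\Phi_z\Phi_\zeta\ne0$ there. We may therefore write
\begin{equation}\label{laurent}
u=\sum_{j\ge0}u_j(z,t)\,r^{j-1},\qquad r=\zeta+\psi(z,t),\qquad u_0=\rho,\quad \rho^2=\psi_z\ne0 .
\end{equation}
We call such a germ a {\em pole}, and say that a function {\em vanishes at the pole} if it is $O(r)$. For $j\geq1$ the recursion relation is
$$
(j+1)(j-4)\rho^2u_j=-(j-2)(\partial_z-\psi_t)u_{j-1}+(\partial_t-\lambda)u_{j-2}+2\sum u_{j_1}u_{j_2}u_{j_3},
$$
where $u_{-1}=0$ and the sum is over $j_1+j_2+j_3=j$ with all $j_i<j$. The coefficient $h=u_4$ is undetermined. We assign the weights
$$
i+j+1\ \mbox{ to }\ \partial_z^i\partial_\zeta^ju,\qquad
i+2j-1\ \mbox{ to }\ \partial_z^i\partial_t^j\psi,\qquad
i+2j+4\ \mbox{ to }\ \partial_z^i\partial_t^jh,
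$$
and write $[k]$ for terms that involve only $\rho^{\pm1}$ and derivatives of $\psi$ each of weight at most $k$. Put
$$
v=\psi_t,\qquad g=\frac{\rho_z}{\rho}=\frac{\psi_{zz}}{2\rho^2},\qquad \beta=\frac{v-g}{6}.
$$
Since $\rho_t=v_z/(2\rho)$, the first three relations give
\begin{eqnarray*}
u_1&=&\frac{\beta}{\rho}\;=\;\frac{v}{6\rho}+\frac16\Big(\frac1\rho\Big)_z,\\
u_2&=&\frac16\Big(\frac1\rho\Big)_t-\frac{\beta^2}{\rho^3}+\frac{\lambda}{6\rho},\\
u_3&=&-\frac{v_t}{24\rho^3}+\frac{(v+6\beta)v_z-12\beta\beta_z}{24\rho^5}+[1].
\end{eqnarray*}
The relation at $j=4$ reads $-2\partial_zu_3+\partial_tu_2+(2v+12\beta)u_3=[2]$. The terms in $v_{zt}$ cancel, and multiplication by $-12\rho^5$ leaves
\begin{equation}\label{compat}
2\rho^2(v+g)v_t+(2v-g)v_{zz}+\tfrac13(v-g)(2\rho^2\partial_t-\partial_z^2)(v-g)=[2].
\end{equation}
This nontrivial condition on $\psi$ is the obstruction found in \cite{stubbs}. We shall need only the terms displayed.

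Let $\R$ be the ring of polynomials in the derivatives $\partial_z^i\partial_\zeta^ju$, with $\partial_t$ acting through (\ref{lg}). Let $\B$ be the ring generated by $\rho^{\pm1}$ and the derivatives of the indeterminates $\psi$ and $h$, subject to $\rho^2=\psi_z$. By induction, $u_j$ is a linear combination of terms $\rho^n\mathfrak m$, where $1-4j\le n\le1$ and $\mathfrak m$ is a monomial of total weight at most $j$ in derivatives of positive weight. Hence, if $P\in\R$ has weight at most $w$, its Laurent series has a pole of order at most $w$. The coefficients of $r^{-w},\dots,r^0$ lie in the span $\B_w$ of those $\rho^n\mathfrak m$ for which $\mathfrak m$ has weight at most $w$ and $|n|\le Cw$, with $C$ an absolute constant.

The analytic ingredient of the proof is a local estimate, which we obtain by the standard device of maximizing against the distance to the boundary.

\medskip\noindent
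(I) {\em Let $P\in\R$ have weight at most $w$. If $u$ solves (\ref{lg}) and is meromorphic in a ball of radius $\epsilon\le1$ in $\C^3$, and $P[u]$ vanishes at all its poles, then $P[u]$ is holomorphic and $|P[u]|\le C\epsilon^{-w}$ at the centre. Here $C$ depends only on $P$, $w$ and $\lambda$.}
\medskip

Shrink the ball slightly and let $D$ be the distance to its boundary. Suppose first that $u$ is holomorphic, and let $X$ maximize $D|u|$. Then $|u|\le2|u(X)|$ within distance $D(X)/2$ of $X$. Cauchy's inequalities and (\ref{lg}) give $|u(X)|^3\le CD(X)^{-2}|u(X)|$. Thus $D|u|\le C$ throughout the ball, and Cauchy's inequalities give (I).

In general $P[u]$ has no polar hypersurface, so it is holomorphic, and it is zero on the polar set of $u$. If $P[u]\not\equiv0$, let $X$ maximize $D^w|P[u]|$. Then $|P[u]|\le2^w|P[u](X)|$ within distance $D(X)/2$ of $X$, so $P[u]$ has no zero within distance $c_wD(X)$, where $c_w>0$ depends only on $w$. In this smaller ball $u$ is holomorphic, and the first case gives $D(X)^w|P[u](X)|\le C$. This proves (I).

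We now put the theorem in algebraic form. The elements of $\R$ which vanish identically on every meromorphic solution form a radical ideal stable under $\partial_z,\partial_\zeta,\partial_t$. Let $\pp$ be one of its finitely many minimal primes, and let $F$ be the field of fractions of $\R/\pp$. It suffices to show that $F$ has finite transcendence degree over $\C$. Indeed, we may then take for $N$ the largest of these degrees, and for $H$ a product of relations, one for each prime. By scaling, only $\lambda=0$ and $\lambda=1$ matter, so $N$ can be chosen independently of $\lambda$.

A meromorphic solution annihilated by $\pp$ will be called a {\em solution on $\pp$}. There are many of these:

\medskip\noindent
(II) {\em If $P\notin\pp$, then $P[u]\not\equiv0$ for some solution $u$ on $\pp$.}
\medskip

To see this, take $P'\notin\pp$ lying in all the other minimal primes. Some meromorphic solution has $(PP')[u]\not\equiv0$. It is annihilated by $P'\pp$, and hence by $\pp$.

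Let $\mathcal C$ be any collection of poles of solutions on $\pp$. The elements of $\B$ which become identically zero on substituting the data $\psi,\rho,h$ of each pole in $\mathcal C$ form a radical differential ideal. We call its minimal primes the {\em types} of $\mathcal C$. The analogue of (II) holds for them, with the same proof. Given a type, let $E$ be an algebraic closure of the field of fractions of the corresponding quotient of $\B$. Condition (\ref{compat}) holds in $E$, and (\ref{laurent}) defines a homomorphism $\R/\pp\to E((r))$. It commutes with the three derivations, if we set $r_\zeta=1$, $r_z=\rho^2$ and $r_t=v$. We call the type {\em faithful} if this homomorphism is injective.

Let $n_F(k)$ be the transcendence degree of the derivatives of $u$ of weight at most $k$ in $F$. Define $n_E(k)$ in the same way from the derivatives of $\psi$ and $h$ in $E$. The counting argument is as follows.

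\medskip\noindent
(III) {\em Suppose that $n_F(k)\sim ck^\kappa$ with $c,\kappa>0$, and that $\limsup n_E(k)/k^\kappa<c$ for every faithful type of $\mathcal C$. Then some $P\notin\pp$ vanishes at every pole in $\mathcal C$.}
\medskip

We first bound the dimension of the image of $\B_w$ in $E$. Order the derivatives of $\psi$ and $h$ by weight, then by placing $\psi$ before $h$, and then by the number of $t$-differentiations. Call a derivative {\em free} if it is transcendental over the earlier ones. There are $n_E(k)$ free derivatives of weight at most $k$. If a derivative is not free, differentiation of its minimal equation shows that each of its proper derivatives is a rational function of earlier ones. By Dickson's lemma there are therefore finitely many identities $y=R_y$, with $y$ a derivative and $R_y$ rational in earlier derivatives, such that all but finitely many nonfree derivatives are derivatives of these $y$. Let $k_0>0$ bound the weights of the $y$ and of the exceptions.

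Let $\mathcal A$ be the finite set consisting of $\rho^{\pm1}$, the derivatives of weight at most $k_0$, and the reciprocals of the denominators of the $R_y$. A derivative of weight $k_0+j$ with $j>0$ is said to have {\em excess} $j$. Differentiating the identities, we write a nonfree derivative of excess $j$ as a linear combination of products. Each product consists of $O(j)$ elements of $\mathcal A$ and of earlier derivatives with total excess at most $j$. Repeated substitution leaves only elements of $\mathcal A$ and free derivatives. Let $d_j$ be the largest number of factors from $\mathcal A$ that results. Only $O(j)$ derivatives have excess $j$, and a product containing one of them contains no other derivative of positive excess. Therefore
$$
d_j\le Cj^2+\max\Big\{\sum_i d_{j_i}:\ j_i<j,\ \sum_i j_i\le j\Big\},
$$
and $d_j\le Cj^3$ by induction. The image of $\B_w$ thus has dimension at most $w^{O(1)}$ times the number of monomials of total excess at most $w$ in the free derivatives of positive excess.

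Choose $P'\notin\pp$ which is mapped to zero by every unfaithful type. We seek $P$ as $P'$ times a polynomial of weight at most $w$ in algebraically independent derivatives of $u$, chosen so that $n_F(k)$ of them have weight at most $k$. For each faithful type we require the nonpositive powers of $r$ to vanish. These are homogeneous linear conditions, whose number is controlled by the bound just obtained. Now if $a_w$ counts the monomials of weight at most $w$ in variables of positive integer weights, of which $n(k)$ have weight at most $k$, the product formula for the generating function gives
$$
\log\sum_wa_we^{-\epsilon w}=-\log(1-e^{-\epsilon})+\int_0^\infty\frac{\epsilon\,n(k)\,dk}{e^{\epsilon k}-1}.
$$
For $n=n_F$ this is asymptotic to $cC_\kappa\epsilon^{-\kappa}$ as $\epsilon\to0$, where $C_\kappa=\int_0^\infty k^\kappa(e^k-1)^{-1}dk$. For the series counting the conditions we get the upper bound $c'C_\kappa\epsilon^{-\kappa}$ with some $c'<c$, since bounded shifts of $w$ or $k$ and factors $w^{O(1)}$ do not affect the leading term. Hence for some $w$ there are more unknowns than conditions, which proves (III).

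We observe next that
\begin{equation}\label{liou}
\mbox{if $P\notin\pp$ vanishes at all poles of all solutions on $\pp$, then }u_z,u_\zeta\in\pp .
\end{equation}
Indeed, $uP^2$ also vanishes at the poles. By (I) and Liouville's theorem, $P[u]$ and $uP[u]^2$ depend only on $t$. Thus $u_zP^2$ and $u_\zeta P^2$ vanish on all solutions on $\pp$, and (II) applies.

It follows that $\pp\ne0$. For otherwise $n_F(k)\sim k^2/2$. By (\ref{compat}), some derivative of $\psi$ is nonfree in each type, so that only $O(k)$ derivatives of $\psi$ of weight at most $k$ are free. The derivatives of $h$ contribute at most $k^2/4+O(k)$ to $n_E(k)$. Applying (III) to the collection of all poles, we contradict (\ref{liou}).

To go further we study the linearized equations. Let $M$ be the space of K\"ahler differentials of the algebraic closure $\bar F$ over $\C$. Recall that elements of $\bar F$ are algebraically independent exactly when their differentials are linearly independent. The derivations act on $M$ and commute with $d$, and $du$ generates $M$ over the Noetherian ring $\D=\bar F[\partial_z,\partial_\zeta]$. Let $M_k$ be the span of the $\partial_z^i\partial_\zeta^jdu$ with $i+j\le k$. The associated graded module is $\bar F[\xi_1,\xi_2]/\mathfrak s$, where $\mathfrak s\ne0$ is the ideal of symbols of operators annihilating $du$. Let $c$ be the degree of the greatest common divisor of $\mathfrak s$. Then $\dim M_k/M_{k-1}=c$ for large $k$, so
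$$
n_F(k)=ck+O(1).
$$
We must prove that $c=0$, and {\em we suppose from now on that $c\ge1$}.

The common zeros $(\xi_1:\xi_2)$ of $\mathfrak s$ are the characteristic directions of $M$. We use two standard facts about finitely generated $\D$-modules \cite{bjork}. The characteristic directions of a module are those of a submodule together with those of the quotient, and a module has no characteristic direction exactly when its dimension over $\bar F$ is finite. After interchanging $z$ and $\zeta$ if necessary, we may fix a characteristic direction $(p:1)$ of $M$ with $p\in\bar F$.

\medskip\noindent
(IV) {\em We have $p_z+pp_\zeta=0$, and the derivatives of $p$ in $z,\zeta,t$ generate a field of finite transcendence degree.}
\medskip

Suppose that $Q\in\D$ annihilates $du$. Applying $\partial_t-\partial_z\partial_\zeta$ to $Q\,du=0$ shows that
$$
Q_t+Q(\partial_z\partial_\zeta+\lambda-6u^2)-\partial_z\partial_\zeta Q
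$$
also annihilates $du$. Taking symbols, we see that $\mathfrak s$ is stable under the derivation $\xi_2\partial_z+\xi_1\partial_\zeta$, which acts on coefficients. Its minimal prime $(\xi_1-p\xi_2)$ is then stable too, and this says that $p_z+pp_\zeta=0$.

It follows that $(\partial_z+p\partial_\zeta+p_\zeta)dp=0$, so the only possible characteristic direction of $\D\,dp$ is $(-p:1)$. If it occurs, it is characteristic for $M$, and the same argument gives $-p_z+pp_\zeta=0$. Then $p_z=p_\zeta=0$. Hence $\D\,dp$ has finite dimension in any case. For each $l$ the differentials $d(\partial_t^jp)$ with $j\le l$ consequently generate a finite-dimensional submodule. These submodules stabilize because $M$ is Noetherian, and (IV) follows.

By (IV), the integral curves of $W=\partial_z+p\partial_\zeta$ are straight lines. Since $Wr=\rho^2+p$, they cross a pole transversally when $p\ne-\rho^2$ there. Let $S(X)\in\R[X]$ represent the minimal polynomial of $p$ over $F$, with denominators cleared and with the same degree; if $p=0$, take $S=X$. Call a pole of a solution on $\pp$ {\em transversal} if $S[u]\not\equiv0$ and the lowest coefficient in the Laurent series of $S[u](X)$ is not a multiple of $(X+\rho^2)^{\deg S}$. The main step of the proof is the following inequality.

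\medskip\noindent
(V) {\em For every faithful type of the collection of all transversal poles,}
$$
\gamma:=\limsup n_E(k)/k\le c-\tfrac12 .
$$

Fix such a type. By the analogue of (II), the lowest Laurent coefficient of $S$ over $E$ is not a multiple of $(X+\rho^2)^{\deg S}$. We can therefore extend $F\to E((r))$ to an embedding of $\bar F$ in the field of Puiseux series such that the value $p_0\in E\cup\{\infty\}$ of $p$ at $r=0$ differs from $-\rho^2$. This embedding commutes with the derivations, since these extend uniquely to algebraic extensions. For a series $f=\sum f_\nu r^\nu$ put
$$
\delta f=\sum df_\nu\,r^\nu+f_r\,d\psi ,
$$
a series with coefficients in the space $\Omega$ of differentials of $E$. The map $\delta$ is a derivation which commutes with $\partial_z,\partial_\zeta,\partial_t$. Every operator annihilating $du$ therefore annihilates $\Psi=\delta u$.

Suppose that $p_0\ne0,\infty$. Then $p$ contains no fractional power of $r$, because the lowest such power would contribute an uncancelled term to $p_z+pp_\zeta$. All derivatives of $p$ are thus power series, and by (IV) their constant terms generate a field of finite transcendence degree. The constant terms of $\delta p$ and of all its derivatives consequently span a finite-dimensional subspace $\Omega'\subset\Omega$. It is stable under $\partial_z$ and $\partial_t$, which act on constant terms as $\partial_z-\rho^2\partial_\zeta$ and $\partial_t-v\partial_\zeta$ act on the series. If $p_0=0$ or $\infty$, we put $\Omega'=0$.

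Let $\Lambda=\Omega/\Omega'$, and let $\Lambda_k$ be spanned by the differentials of the derivatives of $\psi$ and $h$ of weight at most $k$. Then $\dim\Lambda_k=n_E(k)+O(1)$. When $p_0$ is finite, $dp_0$ is a multiple of $d\psi$ in $\Lambda$, so $dp_0\in\Lambda_{-1}$. The space $G=\bigoplus\Lambda_k/\Lambda_{k-1}$ is a graded module over $E[\eta,\tau]$, where $\eta$ and $\tau$ are induced by $\partial_z$ and $\partial_t$ and have weights $1$ and $2$. It is generated by the classes $A$ of $d\psi$ and $B$ of $dh$.

By a {\em frequency} we mean a nonzero pair $(\eta,\tau)\in E^2$, up to the scaling $(s\eta,s^2\tau)$. We say that the direction $(\xi_1:\xi_2)=(\eta+\rho^2\mu:\mu)$ {\em lies over} the frequency $(\eta,\rho^2\mu^2+\eta\mu)$. Let $\omega_0=(\eta_0,\tau_0)$ be the frequency under $(p_0:1)$, and write $\theta=\rho^2\tau$ and $\theta_0=\rho^2\tau_0$. Since $4\theta+\eta^2=(\xi_1+\rho^2\xi_2)^2$, we have $4\theta_0+\eta_0^2\ne0$. We claim that
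\begin{equation}\label{rigid}
\mbox{$A$ is annihilated by a homogeneous polynomial that is nonzero at $\omega_0$.}
\end{equation}
The classes of $dv$ and $dg$ are $\tau A$ and $\eta^2A/(2\rho^2)$. The differential of (\ref{compat}) therefore shows that $A$ is annihilated by
\begin{eqnarray*}
&&2(v+g)\theta^2+(2v-g)\theta\eta^2+\tfrac16(v-g)(2\theta-\eta^2)^2\\
&&\qquad=\tfrac16(4\theta+\eta^2)\big[v(4\theta+\eta^2)+g(2\theta-\eta^2)\big].
\end{eqnarray*}
If (\ref{rigid}) is false, this vanishes at $\omega_0$. With $\chi=p_0/\rho^2$ we obtain the identity
$$
v+\vartheta g=0,\qquad \vartheta=\frac{2\theta_0-\eta_0^2}{4\theta_0+\eta_0^2}=-\frac{\chi^2-4\chi+1}{(\chi+1)^2},
$$
where $\vartheta=-1$ if $\chi=\infty$. As $d\vartheta\in\Lambda_0$, the differential of this identity gives $(2\theta+\vartheta\eta^2)A=0$. Hence $2\theta_0+\vartheta\eta_0^2=0$. This excludes $\chi=\infty$, where $\theta_0=0$, and otherwise says that
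$$
2\chi(\chi+1)^2=(\chi^2-4\chi+1)(\chi-1)^2 .
$$
So $\chi$ is a complex number different from $0$ and $1$. Then $\chi\,d\psi_z=dp_0\in\Lambda_{-1}$, which gives $\eta A=0$, although $\eta_0=\rho^2(\chi-1)\ne0$. This contradiction proves (\ref{rigid}).

We next extract the leading part of $\Psi$. Give a term $\alpha r^\nu$ with $\alpha\in\Lambda_k$ the weight $k-\nu$. On leading parts, $\partial_\zeta$, $\partial_z$ and $\partial_t$ act as $\partial_r$, $\eta+\rho^2\partial_r$ and $\tau$, while a Puiseux series acts through its lowest term. The series $\Psi$ has weight at most $1$. Its part of weight $1$ is a series $\Psi_0\in G((r))$ in which the coefficient of $r^{-2}$ is $-\rho A$ and that of $r^3$ is $B$. The linearization of (\ref{lg}) gives
\begin{equation}\label{model}
\tau\Psi_0=L\Psi_0,\qquad L=\rho^2\partial_r^2+\eta\partial_r-6\rho^2r^{-2}.
\end{equation}
Suppose that $\Psi_0$ is also annihilated by an operator
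\begin{equation}\label{Q}
Q=\sum_{l=0}^nr^{-l}Q_l(\eta,\partial_r),\qquad Q_0\ne0,
\end{equation}
where $Q_l$ is a form of degree $n-l$ over $E$. We shall construct two such operators below. Let $m(\omega)$ be the number of zeros of $Q_0(\eta,\mu)$ lying over $\omega$, counted with multiplicity.

By the growth rate of a graded module we mean the upper limit of $k^{-1}$ times its total dimension in weights at most $k$; that of $G$ is $\gamma$. Fix $\nu_0$ such that $\eta$ is injective on $\eta^{\nu_0}G$. Let $\gamma(0,1)$ be the growth rate of $G/\eta^{\nu_0}G$, and put
$$
\gamma(1,\tau_1)=\sup_\nu\,\dim G/\big(\eta-1,(\tau-\tau_1)^\nu\big)G .
$$
We shall show that
\begin{equation}\label{modes}
\gamma(\omega)\le m(\omega)\ \mbox{ for all }\omega,\qquad 2\gamma(\omega_0)\le m(\omega_0),\qquad \gamma\le\sum_\omega\gamma(\omega).
\end{equation}

First let $\omega=(1,\tau_1)$ and $V=G/(\eta-1,(\tau-\tau_1)^\nu)G$. The coefficients of $\Psi_0$ span $V$, since their span contains $A$ and $B$ and is stable under $\tau$ by (\ref{model}). Applying the linear forms on $V$ to $\Psi_0$ therefore gives a space $\mathcal S$ of scalar Laurent series with $\dim\mathcal S=\dim V$. It is stable under $L$ and is annihilated by $Q$ and by $(L-\tau_1)^\nu$, all taken with $\eta=1$.

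If $\mu$ is a zero of $Q_0(1,\cdot)$ of multiplicity $m\ge0$, the solutions of $Q$ of the form $e^{\mu r}$ times a Laurent polynomial form a space of dimension at most $m$. Indeed, $e^{-\mu r}Qe^{\mu r}=\sum a_{li}r^{-l}\partial_r^i$ has $a_{0m}\ne0$. The terms with $l+i$ minimal thus give a nonzero indicial polynomial of degree at most $m$, and the highest exponent of the Laurent polynomial must be one of its roots.

Let $\mu_\pm$ be the roots of $\rho^2\mu^2+\mu=\tau_1$. If they have a common value $\mu$, then $L-\tau_1=\rho^2e^{\mu r}(\partial_r^2-6r^{-2})e^{-\mu r}$. Every element of $\mathcal S$ is then $e^{\mu r}$ times a Laurent polynomial, and $\dim\mathcal S\le m(\omega)$. If the roots are distinct, we use the functions
$$
J_\mu=e^{\mu r}\Big(\tilde\mu^2-\frac{3\tilde\mu}r+\frac3{r^2}\Big),\qquad \tilde\mu=\mu+\frac1{2\rho^2},
$$
which satisfy $LJ_\mu=(\rho^2\mu^2+\mu)J_\mu$. The kernel of $(L-\tau_1)^\nu$ is $\mathcal S_+\oplus\mathcal S_-$, where $\mathcal S_\pm$ is spanned by the $\partial_\mu^jJ_\mu$ at $\mu=\mu_\pm$ with $j<\nu$. Since $e^{(\mu_+-\mu_-)r}$ is not rational, $Q$ annihilates the two projections of $\mathcal S$ separately. Their dimensions thus add up to at most $m(\omega)$, and again $\dim\mathcal S\le m(\omega)$.

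If $\omega=\omega_0$, the roots are distinct and $A=0$ in $V$ by (\ref{rigid}). No element of $\mathcal S$ then has a term in $r^{-2}$. But a nonzero $L$-stable subspace of $\mathcal S_\pm$ contains the eigenfunction $J_{\mu_\pm}$, which has such a term. Hence $\mathcal S\cap\mathcal S_\pm=0$, both projections are injective, and $2\dim\mathcal S\le m(\omega_0)$.

Now let $\omega=(0,1)$ and $V=G/(\eta^{\nu_0},\tau-1)G$. Write $Q=\eta^jQ'$ with $j$ maximal, so that $j\le m(\omega)$. Any linear form on $\eta^jV/\eta^{j+1}V$ sends $\eta^j\Psi_0$ to a Laurent series $f$ annihilated by $Q'|_{\eta=0}$. This is a nonzero operator of Euler type, so $f$ is a Laurent polynomial. It also satisfies $\rho^2(f''-6r^{-2}f)=f$, and inspection of the highest power shows that $f=0$. Since $A$ and $B$ generate $V$, we get $\eta^jV=\eta^{j+1}V$ and hence $\eta^jV=0$. A homogeneous element of $G/\eta^{\nu_0}G$ vanishes in $V$ exactly when it is annihilated by a power of $\tau$. So $A$ and $B$ each generate a submodule of $G/\eta^{\nu_0}G$ of growth rate at most $j/2$, and $\gamma(\omega)\le j$. If $\omega=\omega_0$, then $A=0$ in $V$ by (\ref{rigid}), and $\gamma(\omega)\le j/2$.

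In particular the $\gamma(\omega)$ are finite, and only finitely many are nonzero. The finitely generated $E[\tau]$-module $G/(\eta-1)G$ therefore has dimension $\sum_{\tau_1}\gamma(1,\tau_1)$. Each graded piece of $\eta^{\nu_0}G$ injects into it, and this gives the last inequality of (\ref{modes}).

It remains to construct the operators (\ref{Q}). Take $Y=\partial_z-p\partial_\zeta$ and $Z=\partial_\zeta$; if $p_0=\infty$, take instead $Y=p^{-1}\partial_z-\partial_\zeta$ and $Z=\partial_z$. Fix a large $k$ and put $M^{(l)}=\sum_{i\le l}Y^iM_k$. The symbol of $Y$ divides every element of $\mathfrak s$, so $M^{(1)}\ne M_{k+1}$ and $\dim M^{(1)}/M^{(0)}\le c-1$. Moreover $Y$ maps $M^{(l)}/M^{(l-1)}$ linearly onto $M^{(l+1)}/M^{(l)}$. Hence $\dim M^{(l)}\le(c-1)l+O(1)$, and for large $l$ there is a nontrivial relation
$$
\sum_{i\le l}\ \sum_{j\le c-1}a_{ij}Y^iZ^j\,du=0,\qquad a_{ij}\in\bar F .
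$$
The same relation holds for $\Psi$. The leading parts $Y_0$ and $Z_0$ are independent linear forms in $\eta$ and $\partial_r$. Keeping the terms for which $i+j-\mathrm{ord}_r\,a_{ij}$ is largest, and dividing by a power of $r$, we obtain an operator (\ref{Q}) in which $Q_0$ has degree at most $c-1$ in $Z_0$. Thus $Q_0$ has at most $c-1$ zeros other than the zero of $Y_0$, which lies over $\omega_0$. By (\ref{modes}),
$$
\sum_{\omega\ne\omega_0}\gamma(\omega)\le c-1 .
$$
Next take $Y=\partial_z-\alpha\partial_\zeta$ and $Z=\partial_\zeta$, with $\alpha\in\C$ chosen so that $(\alpha:1)$ lies over a frequency $\omega_1\ne\omega_0$ having $\gamma(\omega_1)=0$. Since $\dim M_k=ck+O(1)$, there is a relation of the same kind with $j\le c$. The resulting $Q_0$ has at most $c$ zeros that do not lie over $\omega_1$, and (\ref{modes}) gives
$$
2\gamma(\omega_0)+\sum_{\omega\ne\omega_0}\gamma(\omega)\le c .
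$$
Adding the two inequalities yields $2\gamma\le2c-1$, which is (V).

By (III) and (V), some $P\notin\pp$ vanishes at every transversal pole. If $p=0$, every pole is transversal, and (\ref{liou}) contradicts $c\ge1$. We may therefore suppose that $p\ne0$. In this case we apply Liouville's theorem along the integral lines of $W$.

Let $\Delta\notin\pp$ be the product of the leading coefficient and the discriminant of $S$. The ring $\R'=(\R/\pp)[\Delta^{-1},p]\subset\bar F$ is stable under the derivations and is free over $(\R/\pp)[\Delta^{-1}]$. Let $u$ be any solution on $\pp$ with $(\Delta P)[u]\not\equiv0$, and place the origin at a regular point of $u$ where $(\Delta P)[u]\ne0$. A holomorphic root of $S[u]$ near the origin, which we again call $p$, defines a differential homomorphism from $\R'$ to germs of functions. In particular $Wp=0$. For $(s,t)$ in a small bidisc $U$, put $q(s,t)=p(0,s,t)$ and
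$$
\Pi(z,s,t)=\big(z,\ s+zq(s,t),\ t\big),\qquad z\in\C .
$$
This map parametrizes the integral lines of $W$, and its Jacobian is $1+zq_s$. By analytic continuation from $z=0$, the function $q$ is a root of $S[u]\circ\Pi$ on all of $\C\times U$.

In a ball on which $\Pi$ has a holomorphic inverse, every pole of $u$ is transversal. Otherwise the holomorphic root $q\circ\Pi^{-1}$ of $S[u]$ would equal $-\rho^2$ along the pole, which would then contain a segment of one of our lines. The polar set is a closed analytic set, so it would contain the whole line, including the point with $z=0$, at which $u$ is regular.

Fix one of the lines. The second derivatives of $\Pi$ near it are $O(1+|z|)$, and on it the inverse of the Jacobian matrix is $O((1+|z|)/|1+zq_s|)$. By the inverse function theorem, $\Pi$ has an inverse on the ball about $\Pi(z,s,t)$ whose radius is a small constant times $|1+zq_s|^2(1+|z|)^{-3}$. If $P$ has weight $w$, then (I) gives
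$$
|1+zq_s|^{2w}\,|P[u]|\le C(1+|z|)^{3w}
$$
on the line, so $(1+zq_s)^{2w}P[u]$ is a polynomial in $z$ of degree at most $3w$. The same reasoning applies to $uP^2$. Hence on each line $u$ is a rational function of $z$, of degree at most some $n$ that depends only on $w$. Its Taylor coefficients obey a linear recurrence, so that near the origin
$$
\det\Big(\frac{W^{i+j+1}u}{(i+j+1)!}\Big)_{0\le i,j\le n}=0 .
$$
This determinant is an element of $\R'$. Its norm to $(\R/\pp)[\Delta^{-1}]$ vanishes on every solution on $\pp$ with $(\Delta P)[u]\not\equiv0$, and is therefore zero by (II). So the determinant is zero in $\bar F$, and the $W^ju$ are algebraically dependent over $\C$.

Their differentials are then linearly dependent, and $d(W^ju)\equiv W^jdu$ modulo $\D\,dp$. Thus $M/\D\,dp$ has no characteristic direction other than $(-p:1)$. Since $\D\,dp$ has finite dimension, the same is true of $M$. But $(p:1)$ is characteristic and $p\ne0$. This contradiction shows that $c=0$, and the theorem is proved.

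Taking $P_j=\partial_x^ju$, we find that all meromorphic solutions satisfy a single nontrivial ODE
$$
H(u,u_x,\dots,\partial_x^Nu)=0 .
$$
A local holomorphic solution which violates this equation at one point has no meromorphic continuation to $\C^2\times\mathbb D$, however small the disc. The theorem applies in particular to solutions independent of $y$, and so covers the equation in $1+1$ dimensions as well.

The restriction to at most two space dimensions is necessary. If $f$ is a nonconstant elliptic solution of $f''+\lambda f=2f^3$, then
$$
u=f\big(x_1+\varphi(x_2+ix_3)\big)
$$
is a meromorphic solution of $u_t=\nabla^2u+\lambda u-2u^3$ in $3+1$ dimensions for every entire function $\varphi$. That equation also fails the Painlev\'e test, so failure of the test does not by itself imply the finiteness proved here.

Nor are the meromorphic solutions of (\ref{lg}) all one-dimensional. If $f''=2f^3$, then $u=\alpha f(\Phi)$ solves (\ref{lg}) whenever $\alpha^2=\Phi_z\Phi_\zeta$ and both $\alpha$ and $\alpha\Phi$ solve the linear part of (\ref{lg}). This is the form of the elliptic solutions found in one space dimension in \cite{cm}. The conditions are satisfied by
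$$
\begin{array}{lll}
\Phi=e^{kx+2k^2t}\cos ky, & \alpha=ke^{kx+2k^2t}, & \lambda=k^2\ne0,\\[2pt]
\Phi=e^z+\zeta+t/2, & \alpha=e^{z/2}, & \lambda=0,
\end{array}
$$
and the pole curves of these solutions, for which we claim no priority, are neither lines nor circles. Our use of the Ritt-Raudenbush theorem gives no numerical value for $N$, and we have not obtained an explicit list of the meromorphic solutions. It would be interesting to find the least $N$, and to decide whether every meromorphic solution can be expressed through elementary and elliptic functions.

\end{document}
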